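\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\mm{{\mathfrak m}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Simultaneous resolution along a valuation in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Abhyankar's problem of simultaneous resolution for finite extensions of two dimensional excellent local domains, along a nondiscrete valuation of rational rank 1. We prove that simultaneous resolution holds, whatever the defect, if the reduced ramification index is a power of the residue characteristic or if the extension is Galois. We give an explicit example in every positive characteristic which shows that it does not hold in general.
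\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, a finite extension of algebraic function fields $K\rightarrow L$ has a very simple form along a valuation $\omega$ of rational rank 1. By the strong local monomialization theorem of Cutkosky and Piltant (\cite{C}, \cite{CP}), after blowing up there are regular local rings $R$ of $K$ and $S$ of $L$, dominated by $\omega$, whose regular parameters satisfy
$$
u_1=\gamma x_1^a,\ u_2=x_2,\ \ldots,\ u_m=x_m
$$
with $\gamma$ a unit. In particular $S$ {\it lies over} $R$; that is, $S$ is a localization of the integral closure of $R$ in $L$. A pair of regular local rings with this last property is a {\it simultaneous resolution} along $\omega$. The problem of finding one was posed by Abhyankar in \cite{Ab2}. He showed that there may be none when $\omega$ has rational rank 2, even for surfaces in characteristic zero \cite[Theorem 12]{Ab2}.

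In characteristic $p>0$, the defect destroys the monomial form already in dimension two. Strong local monomialization fails in \cite[Theorem 7.38]{CP} and local monomialization fails in \cite{C2}. Cutkosky showed in \cite{C4} that strong local monomialization fails even in a tower of two Artin-Schreier extensions whose defects are independent in the sense of Kuhlmann \cite{Ku}. Yet all of these examples are built from regular local rings which lie over one another. Thus they leave open the more basic question of whether simultaneous resolution holds in rational rank 1.

For surfaces over an algebraically closed field, Cutkosky and Piltant \cite[Section 7]{CP} construct stable forms
\begin{equation}\label{In1}
u=\gamma x^a,\quad v=x^b(\tau y^d+x\Omega),
\end{equation}
where $u,v$ and $x,y$ are regular parameters in $R$ and $S$, and $\gamma,\tau$ are units. Here $S$ lies over $R$ exactly when $b=0$. One can achieve $b=0$ if there is no defect (\cite[Theorem 7.35]{CP}, and \cite{C6} for excellent local rings), and in an Artin-Schreier extension (Piltant \cite{Pi}). The case of a value group which is not $p$-divisible is treated in \cite[Theorem 7.33]{CP}. When there is defect and the value group is $p$-divisible, the exponents in (\ref{In1}) can vary erratically along the valuation (\cite{C6}, \cite{C3}). To our knowledge, the question has remained open in this case.

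We answer the question in this paper. Wild ramification by itself is never an obstruction, but a mixture of tame ramification and defect can be.

Suppose that $A$ is a two dimensional excellent local domain with quotient field $K$, $L$ is a finite extension of $K$, and $\omega$ is a valuation of $L$ which dominates $A$. Let $\nu$ be the restriction of $\omega$ to $K$. By an {\it algebraic local ring} of $K$ (or of $L$) we will mean a local domain with this quotient field which is essentially of finite type over $A$ and is dominated by $\omega$. We say that {\it simultaneous resolution holds along $\omega$} if for all algebraic local rings $A'$ of $K$ and $B'$ of $L$ there is a commutative diagram of algebraic local rings
$$
\begin{array}{ccc}
R&\rightarrow &S\\
\uparrow&&\uparrow\\
A'&\rightarrow &\,\,L\supset B'
\end{array}
$$
with $B'\subset S$, such that $R$ and $S$ are regular and $S$ lies over $R$. Let $p$ be the characteristic exponent of the residue field of $A$, so that $p=1$ in residue characteristic zero.

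\begin{Theorem}\label{ThmA}
Suppose that $\omega$ is nondiscrete of rational rank 1, and that one of the following conditions holds.
\begin{enumerate}
\item[1)] The reduced ramification index $e(\omega/\nu)$ is a power of $p$ (possibly $1$).
\item[2)] $L$ is Galois over $K$.
\item[3)] The value group of $\nu$ is not isomorphic to $\ZZ[\frac1p]$.
\item[4)] The defect satisfies $\delta(\omega/\nu)\le p$.
\end{enumerate}
Then simultaneous resolution holds along $\omega$. Further, $R$ and $S$ can be chosen to have regular parameters $u,v$ and $x,y$ such that
\begin{equation}\label{In2}
u=\gamma x^a,\quad v=\tau y^d+x\Omega,
\end{equation}
where $\gamma,\tau$ are units in $S$, $\Omega\in S$ and $d$ divides $\delta(\omega/\nu)$.
\end{Theorem}

No assumption is made on the characteristic, on the residue fields, or on separability. Condition 1) holds for every immediate extension, every purely inseparable extension and every tower of Artin-Schreier extensions, of any length and with any kind of defect. So in the situation of \cite{C4}, the form (\ref{In2}) is what can always be obtained in place of strong local monomialization.

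The hypotheses of Theorem \ref{ThmA} cannot be removed.

\begin{Theorem}\label{ThmB}
Let $k$ be an algebraically closed field of characteristic $p>0$. There exist a finite separable extension $K\rightarrow L$ of two dimensional rational function fields over $k$ and a valuation $\omega$ of $L$ with value group $\ZZ[\frac1p]$ and residue field $k$ along which simultaneous resolution does not hold. The extension is a Kummer extension of degree $e(\omega/\nu)=p^4-1$, followed by a tower of five independent defect Artin-Schreier extensions.
\end{Theorem}

Local monomialization implies simultaneous resolution in rational rank 1 (Remark \ref{RemMon}), so this is a stronger failure than that of \cite{C2}. We do not know if there are such examples with defect $p^2$, $p^3$ or $p^4$.

One might expect to prove 1) of Theorem \ref{ThmA} by induction on a tower, keeping the intermediate rings regular as they are in \cite{C4}. This is not possible.

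\begin{Theorem}\label{ThmC}
Let $k$ be an algebraically closed field of characteristic $p>0$. There exist extensions $K\rightarrow L\rightarrow M$ of two dimensional rational function fields over $k$, each a tower of four independent defect Artin-Schreier extensions, and a valuation of $M$ with value group $\ZZ[\frac1p]$, such that any two of the three fields have simultaneous resolution, but the three together do not. That is, there are algebraic local rings of $K$, $L$ and $M$ which are not dominated by any regular algebraic local rings $R$, $S$ and $T$ with $T$ lying over $S$ and $S$ lying over $R$.
\end{Theorem}

The proofs rest on the following picture. To each ring $T$ in the sequence of quadratic transforms along a valuation which has only one exceptional curve, we attach a point $\sigma(T)$ of the real line and an arithmetic progression through this point. These depend only on one field, and the progressions grow along the sequence. We show in Section \ref{SecCalc} that after a change of scale, $S$ lies over $R$ exactly when their points coincide. If $e(\omega/\nu)$ is a power of $p$ and the points never coincide, then the ratio of the two step lengths is forced to become unbounded, while it is bounded by the degree. This is proven in Section \ref{SecPos}. In Section \ref{SecEx} we compute the points for some valuations defined by additive automorphisms of the plane.

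Our degree formula (Proposition \ref{PropForm}) extends \cite[Proposition 7.2]{CP} and the formulas of \cite[Section 3.1]{C6}, and its proof follows theirs. The segments of monomial valuations that we use are those of the valuative tree of Favre and Jonsson \cite{FJ1}, and $\sigma$ is closely related to their skewness. The valuations of Section \ref{SecEx} are eigenvaluations of H\'enon maps, as in \cite{FJ2}.

\section{Preliminaries}\label{SecPre}

\subsection{Some notation}\label{SubNot}
We write $\mm_T$ for the maximal ideal of a local ring $T$, $\kappa(T)$ for its residue field, and $T^h$ and $\hat T$ for its henselization and completion. The valuation ring, value group and residue field of $\nu$ are $\mathcal O_\nu$, $\nu K$ and $K\nu$.

Throughout, $A$, $K$, $L$, $\omega$, $\nu$ and $p$ are as in the introduction, and $\omega$ is nondiscrete of rational rank 1. We take its values in $\QQ$. Let $K^h\subset L^h$ be the henselizations of the valued fields. By Ostrowski's lemma,
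$$
n:=[L^h:K^h]=e(\omega/\nu)f(\omega/\nu)\delta(\omega/\nu),
$$
where $e(\omega/\nu)=[\omega L:\nu K]$, $f(\omega/\nu)=[L\omega:K\nu]$ and the defect $\delta(\omega/\nu)$ is a power of $p$.

Since $\nu K$ is not finitely generated, $K\nu$ is algebraic over $\kappa(A)$ by \cite[Theorem 1]{Ab1}. Thus all algebraic local rings have dimension two, and their residue fields are finite over $\kappa(A)$.

If $C$ is a normal algebraic local ring of $K$, then exactly one algebraic local ring of $L$ lies over $C$. By Zariski's main theorem, a normal algebraic local ring $D$ of $L$ which contains $C$ lies over $C$ if and only if $\mm_CD$ is $\mm_D$-primary.

\subsection{Quadratic transforms}
By \cite{Li}, there are regular algebraic local rings $R_0$ of $K$ and $S_0$ of $L$. Let
$$
R_0\rightarrow R_1\rightarrow R_2\rightarrow\cdots\quad\mbox{and}\quad S_0\rightarrow S_1\rightarrow S_2\rightarrow\cdots
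$$
be the sequences of quadratic transforms along $\nu$ and $\omega$. We call these rings the {\it members} of the sequences. Their unions are $\mathcal O_\nu$ and $\mathcal O_\omega$, and every regular algebraic local ring of $K$ containing $R_0$, or of $L$ containing $S_0$, is a member \cite[Lemma 12 and Theorem 3]{Ab1}. A statement holds for {\it deep} members if it holds for all members of sufficiently large index. Simultaneous resolution holds along $\omega$ if and only if there are arbitrarily deep members $R$ and $S$ such that $S$ lies over $R$.

\begin{Lemma}\label{LemDeg}
Suppose that $C$ is a normal algebraic local ring of $K$ which contains a sufficiently deep member, and $D$ is the algebraic local ring of $L$ lying over $C$. Then $\hat C\rightarrow\hat D$ is a finite extension of normal domains of degree $n$.
\end{Lemma}

\begin{proof}
Let $j$ be the number of extensions of $\nu$ to $L$. They have distinct centers on the integral closure of $\mathcal O_\nu$ in $L$, and hence on the integral closure of $C$, once $C$ is large enough. Let $F\subset K^h$ be the quotient field of $C^h$. Then $L\otimes_KF$ is a product of at least $j$ fields, one of which is the quotient field of $D^h$. Since $L\otimes_KK^h$ is a product of exactly $j$ fields, each factor of $L\otimes_KF$ remains a field over $K^h$. Thus $D^h$ has rank $n$ over $C^h$. Finally, $\hat D=D^h\otimes_{C^h}\hat C$, and the completions are normal by excellence.
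\end{proof}

\subsection{Free rings}\label{SubFree}
In the rest of this section we work in one of the two fields, and write $\mu$ for $\nu$ or $\omega$.

Let $T$ be a member with regular parameters $x,y$, and let $m,q$ be coprime positive integers. Suppose that either $\mu(y)/\mu(x)=q/m$, or $m=q=1$ and $\mu(y)\ge\mu(x)$. Choose integers with $\alpha m+\beta q=1$, taking $\alpha=1$ and $\beta=0$ if $m=q=1$. Set
\begin{equation}\label{eqEuc}
x^+=x^\alpha y^\beta,\quad w=\frac{y^m}{x^q},\quad\mbox{so that}\quad x=(x^+)^mw^{-\beta},\quad y=(x^+)^qw^\alpha .
\end{equation}
The localization $T^+$ of $T[x^+,w]$ at the center of $\mu$ is a member. It is reached from $T$ by the quadratic transforms which follow the Euclidean algorithm for $m$ and $q$. The ring $T^+/x^+T^+$ is a localization of the polynomial ring $\kappa(T)[w]$. Thus $T^+$ has regular parameters $x^+$ and $y^+=\phi(w)$, where $\phi$ is a monic polynomial over $T$ whose reduction is irreducible of degree $[\kappa(T^+):\kappa(T)]$. The order of vanishing along $x^+=0$ is the monomial valuation which gives $x$ and $y$ the values $m$ and $q$.

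Fix $0\ne t\in\mm_A$. We say that a member $T$ is {\it free} if $t$ is a unit times a power of a regular parameter $x$ of $T$. When we speak of the regular parameters of a free ring, the first one will always be this $x$.

If $0\ne g\in\mathcal O_\mu$, then $tg$ is a unit times a monomial in regular parameters of some member, by embedded resolution of curves. Applying (\ref{eqEuc}), we obtain a free ring in which $g$ is a unit times a power of $x$. In all later members $t$ is again a unit times a monomial, so that a deep member is free if and only if $t$ has only one prime factor in it.

For a free ring $T$ with regular parameters $x,y$, define
$$
r(T)=\frac{\mu(\mm_T)}{\mu(x)}=\min\left\{1,\frac{\mu(y)}{\mu(x)}\right\}=\frac qm
$$
in lowest terms. With these $m$ and $q$, the ring $T^+$ is the first free ring after $T$. We write $m(T)=m$ and $f(T)=[\kappa(T^+):\kappa(T)]$. We have $\mu(x^+)=\mu(x)/m(T)$, and the value group is the union of the groups $\mu(x)\ZZ$. Since $\mu$ is not discrete, $m(T)>1$ for infinitely many $T$.

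Define real numbers $\lambda(T)$ and $\sigma(T)$ by
\begin{equation}\label{eqSig}
\lambda(T)=\frac{\mu(x)^2}{[\kappa(T):\kappa(A)]},\qquad \sigma(T^+)=\sigma(T)+r(T)\lambda(T).
\end{equation}
This determines $\sigma$ up to an additive constant. Observe that
\begin{equation}\label{eqLam}
\lambda(T^+)=\frac{\lambda(T)}{m(T)^2f(T)}.
\end{equation}
Finally, let
$$
c(T)=\sup_{T'}\sigma(T')-\sigma(T)\in(0,\infty].
$$
This is the sum of the numbers $r(T')\lambda(T')$ over $T$ and all later free rings $T'$.

\subsection{The rings between two free rings}\label{SubSeg}
Let $T$ be a free ring with regular parameters $x,y$, and let $r=r(T)$. Every nonzero $g\in T[\frac1x]$ is a finite sum of distinct monomials $x^iy^j$, with $j\ge0$, multiplied by units of $T$. For $0\le s\le r$, let $E_s$ be the monomial valuation defined by
$$
E_s(g)=\min\,(i+js),
$$
the minimum being over the monomials which occur. Then $E_0={\rm ord}_x$ and $m(T)E_r={\rm ord}_{x^+}$. For every nonzero $g$ in the quotient field, $E_s(g)$ is a continuous piecewise linear function of $s$.

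For $s<r$, let $V_s(g)$ be the pair consisting of $E_s(g)$ and the right derivative of this function at $s$. Then $V_s$ is the monomial valuation, with values in $\RR\times\ZZ$ ordered lexicographically, such that $V_s(x)=(1,0)$ and $V_s(y)=(s,1)$. These two values are a basis of its value group.

For a rational number $s$ with $0\le s<r$, let $T(s)$ be the localization at the center of $\mu$ of the ring
\begin{equation}\label{eqTs}
\{g\in T[\tfrac1x]\mid E_s(g)\ge0\}=T[x^iy^j\mid j\ge0,\ i+js\ge0].
\end{equation}
Since $\mu(y)>s\mu(x)$, each monomial other than $1$ on the right has positive value for $\mu$ and for $V_s$. So $T(s)$ is a normal algebraic local ring with residue field $\kappa(T)$, and it is dominated by $V_s$. We have $T=T(0)\subset T(s)\subset T(s')\subset T^+$ for $s\le s'<r$.

The radical of $tT(s)$ is the prime ideal $P_s=\{g\in T(s)\mid E_s(g)>0\}$, and $T(s)_{P_s}$ is the valuation ring of $E_s$. The quotient $T(s)/P_s$ is a discrete valuation ring. If $s=i/j$ in lowest terms, it has the uniformizer $w_s=y^j/x^i$. The valuation $V_s$ is the composite of $E_s$ with the valuation of this quotient.

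\begin{Lemma}\label{LemSlope}
Suppose that $0\ne g\in T(s)$ and $V_s(g)=(z,j)$. Then $j\ge0$, and $E_{s'}(g)$ is a concave function of $s'\in[s,r]$. If $j=0$, then $g$ is a unit of $T(s)$ times $x^z$. If $j>0$, then $\mu(g)>z\mu(x)$.
\end{Lemma}

\begin{proof}
An element of the ring (\ref{eqTs}) is a unit in $T(s)$ if and only if the monomial $1$ occurs in it, and then its $E_{s'}$ value is $0$ for all $s'\in[s,r]$. So we may assume that $g$ is in the ring (\ref{eqTs}), and the first statement is clear. If $j=0$, then $g/x^z$ is in this ring and the monomial $1$ occurs in it. If $j>0$, then every monomial $x^{i'}y^{j'}$ of $g$ satisfies $i'+j'r>z$, and $\mu(y)\ge r\mu(x)$.
\end{proof}

\section{Calculations in two dimensional extensions}\label{SecCalc}

A {\it position} is a pair $(S,s)$, where $S$ is a deep free ring of $L$ and $s$ is a rational number with $0\le s<r(S)$. The regular parameters of $S$ are denoted by $x,y$, and $E_s$, $V_s$ are the associated valuations of $L$. The regular parameters of a free ring $R$ of $K$ are denoted by $u,v$.

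\begin{Lemma}\label{LemCrit}
Suppose that $(S,s)$ is a position and $R\subset S(s)$ is a free ring of $K$. Then $u$ is a unit of $S(s)$ times $x^a$, where $a=\nu(u)/\omega(x)$. Further, $R^+\subset S(s)$ if and only if $E_s(v)\ge a\,r(R)$.
\end{Lemma}

\begin{proof}
Since $t$ is a unit times a power of $u$, and also a unit times a power of $x$, the second coordinate of $V_s(u)$ is zero. So the first statement follows from Lemma \ref{LemSlope}.

Write $r(R)=q/m$ and $w=v^m/u^q$. If $R^+\subset S(s)$, then $E_s(w)\ge0$, which is the stated inequality. Conversely, suppose that the inequality holds. If $r(R)=1$, then $w=v/u\in S(s)$, so $R^+\subset S(s)$. If $r(R)<1$, then
$$
\omega(v)=a\,r(R)\,\omega(x)\le E_s(v)\omega(x).
$$
By Lemma \ref{LemSlope}, $v$ is a unit times a power of $x$. Hence $w$ is a unit of $S(s)$, and $u^+$ is a unit times a positive power of $x$. Again $R^+\subset S(s)$.
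\end{proof}

The positive values of $\omega$ on $S^+$ are bounded away from zero, so $S^+$ contains only finitely many free rings of $K$. Let $R(S,s)$ be the last free ring of $K$ which is contained in $S(s)$. It is arbitrarily deep if $S$ is sufficiently deep.

\begin{Proposition}\label{PropForm}
Let $(S,s)$ be a position and $R=R(S,s)$. There are integers $a>0$, $d>0$ and $b$ such that
$$
V_s(u)=(a,0),\quad V_s(v)=(b+ds,d),\quad 0\le\rho:=\frac{b+ds}{a}<r(R).
$$
The ring $S(s)$ lies over $R(\rho)$, and
\begin{equation}\label{eqDeg}
ad\,[\kappa(S):\kappa(R)]=n.
\end{equation}
Further, $d$ divides $\delta(\omega/\nu)$, and $a$ is $e(\omega/\nu)$ times a power of $p$.
\end{Proposition}

\begin{proof}
By Lemma \ref{LemCrit}, $V_s(u)=(a,0)$ and $E_s(v)<a\,r(R)\le\omega(v)/\omega(x)$. By Lemma \ref{LemSlope}, the second coordinate $d$ of $V_s(v)$ is positive. This gives the first statement.

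The values $V_s(u)$ and $V_s(v)$ are rationally independent, and $V_s$ dominates $R$. So the restriction of $V_s$ to $K$ is monomial in $u,v$. Thus it is equivalent to the valuation $V_\rho$ of $R$, and $E_s$ restricts to $a$ times the valuation $E_\rho$ of $R$. It follows from (\ref{eqTs}) that $C=R(\rho)$ is contained in $D=S(s)$. Let $P\subset C$ and $Q\subset D$ be the radicals of the ideals generated by $t$. The element $w_\rho\in\mm_C$ has $E_s(w_\rho)=0$, so it is not in $Q$. Hence $\mm_CD$ is $\mm_D$-primary, and $D$ lies over $C$.

The ideals $P\hat C$ and $Q\hat D$ are prime since $C/P$ and $D/Q$ are regular. As $Q\hat D$ is the radical of $t\hat D$, it is the only prime of $\hat D$ over $P\hat C$. Let $e_1$ be the ramification index of $C_P\rightarrow D_Q$ and $e_2$ be that of $C/P\rightarrow D/Q$. Apply the degree formula for finite extensions of discrete valuation rings, first at $P\hat C$ and then to $\hat C/P\hat C\rightarrow\hat D/Q\hat D$. By Lemma \ref{LemDeg}, we obtain
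$$
n=e_1e_2\,[\kappa(S):\kappa(R)].
$$
Now $e_1e_2$ is the index of $V_s(K^\times)$ in $V_s(L^\times)$, which is $ad$. This proves (\ref{eqDeg}).

For deep $S$, the class of $\omega(x)$ generates the finite group $\omega L/\nu K$. Since $a\omega(x)\in\nu K$, we have that $e(\omega/\nu)$ divides $a$. Write $L\omega=K\nu(\theta_1,\ldots,\theta_j)$. For deep $S$, all $\theta_i$ are in $\kappa(S)$, and the minimal polynomial of $\theta_i$ over $K\nu(\theta_1,\ldots,\theta_{i-1})$ has its coefficients in $\kappa(R)(\theta_1,\ldots,\theta_{i-1})$. So $\kappa(R)(\theta_1,\ldots,\theta_j)$ is a subfield of $\kappa(S)$ of degree $f(\omega/\nu)$ over $\kappa(R)$. Thus (\ref{eqDeg}) expresses $\delta(\omega/\nu)$ as the product of the three integers $a/e(\omega/\nu)$, $d$ and $[\kappa(S):\kappa(R)]/f(\omega/\nu)$.
\end{proof}

Since $a=\nu(u)/\omega(x)$, we can rewrite (\ref{eqDeg}) as
\begin{equation}\label{eqRatio}
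\frac{n\lambda(S)}{\lambda(R)}=\frac da .
\end{equation}

We now determine how these data change when the position moves forward. Let $(S,s_0)$ be a position, with data $R,a,b,d$. Define $s^*>s_0$ by
$$
b+ds^*=a\,r(R).
$$
Suppose that $s$ is rational and $s_0\le s<\min\{s^*,r(S)\}$. By concavity, $E_s(v)\le b+ds<a\,r(R)$. So $R(S,s)=R$ by Lemma \ref{LemCrit}. By (\ref{eqDeg}), the slope of $E_s(v)$ is equal to $d$ at all such $s$. Hence
\begin{equation}\label{eqLin}
E_s(v)=b+ds\quad\mbox{for }s_0\le s\le\min\{s^*,r(S)\}.
\end{equation}

Suppose that $s^*\le r(S)$, and write $v^+=\phi(w)$ for the second parameter of $R^+$. For $s_0\le s<s^*$ we have $E_s(w)<0$. Since $\phi$ is monic with coefficients in $R$, we have $E_s(v^+)=f(R)E_s(w)$. Letting $s$ tend to $s^*$, we find that
\begin{equation}\label{eqZero}
E_{s^*}(v^+)=0.
\end{equation}

Recall that $E_{r(S)}$ is a multiple of the valuation $E_0$ of $S^+$. From Lemma \ref{LemCrit}, (\ref{eqLin}) and (\ref{eqZero}), we see that exactly one of the following three steps occurs.

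\begin{enumerate}
\item[1)] ($K$-step) $s^*<r(S)$. At the position $(S,s^*)$, the ring of $K$ is $R^+$ and $\rho=0$. By (\ref{eqDeg}), the new value of $d$ is $d\,m(R)f(R)$.
\item[2)] ($L$-step) $s^*>r(S)$. At the position $(S^+,0)$, the ring of $K$ is $R$ and $\rho=(b+d\,r(S))/a>0$. By (\ref{eqDeg}), the new value of $d$ is $d/(m(S)f(S))$.
\item[3)] (common step) $s^*=r(S)$. At the position $(S^+,0)$, the ring of $K$ is $R^+$ and $\rho=0$. Thus $S^+$ lies over $R^+$.
\end{enumerate}

There are only finitely many $K$-steps for each $S$. So the successive steps pass through all deep free rings of both fields.

\begin{Proposition}\label{PropAlign}
The additive constants in (\ref{eqSig}) can be chosen so that
\begin{equation}\label{eqAlign}
\sigma(R)+\rho\lambda(R)=n\bigl(\sigma(S)+s\lambda(S)\bigr)
\end{equation}
for every position $(S,s)$, where $R=R(S,s)$. If $R$ and $S$ are deep free rings of $K$ and $L$, then $S$ lies over $R$ if and only if $\sigma(R)=n\sigma(S)$. In this case $R\rightarrow S$ has the form (\ref{In2}), and
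\begin{equation}\label{eqC}
c(R)=n\,c(S).
\end{equation}
\end{Proposition}

\begin{proof}
The difference of the two sides of (\ref{eqAlign}) is constant between steps by (\ref{eqLin}) and (\ref{eqRatio}). It is unchanged at each step by (\ref{eqSig}). This proves the first statement.

Suppose that $\sigma(R)=n\sigma(S)$. By (\ref{eqAlign}), $R(S,0)=R$ and $\rho=0$. So $S$ lies over $R$ by Proposition \ref{PropForm}. Also $b=0$, which gives (\ref{In2}).

Conversely, suppose that $S$ lies over $R$. There is a position $(S',s)$ with $R(S',s)=R$ and $\rho=0$. Then $S'(s)$ lies over $R$, so $S=S'(s)$. Thus $S$ is a free ring between $S'$ and $(S')^+$, whose exceptional curve has the valuation $E_s$ with $s<r(S')$. Hence $S=S'$ and $s=0$, and $\sigma(R)=n\sigma(S)$.

By (\ref{eqAlign}), the supremum of $\sigma$ over the free rings of $K$ is $n$ times its supremum over the free rings of $L$. This gives (\ref{eqC}).
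\end{proof}

\begin{Corollary}\label{CorOne}
If $d=1$ at some position, then the next step is not a $K$-step. If $\delta(\omega/\nu)=1$, then every deep free ring of $K$ has a free ring of $L$ lying over it, with $d=1$ in (\ref{In2}).
\end{Corollary}

\begin{proof}
In a $K$-step, the new value $a/m(R)$ of $a$ is an integer, so $a\,r(R)$ is an integer. If $d=1$, then $s^*=a\,r(R)-b$ is an integer, which contradicts $0<s^*<r(S)\le1$. If $\delta(\omega/\nu)=1$, then $d=1$ at all positions. So every deep free ring of $K$ is reached by a common step.
\end{proof}

The next lemma shows that it is enough to consider free rings.

\begin{Lemma}\label{LemFree}
Suppose that a deep member $S$ lies over a deep member $R$. Then either both are free or neither is free. In the second case, the first free ring after $S$ lies over the first free ring after $R$.
\end{Lemma}

\begin{proof}
The map $R\rightarrow S$ is flat and local. So if $t$ has only one prime factor in $S$, the same is true in $R$. If $R$ is free, then $S=S'(s)$ for a position $(S',s)$ with $\rho=0$, as in the above proof. Then $t$ has only one prime factor in $S$. This proves the first statement.

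Suppose that neither ring is free. There are regular parameters $u,v$ in $R$ and $x,y$ in $S$ such that $uv$ and $xy$ have the same radical as $t$. Thus $u$ and $v$ are units times monomials in $x,y$. Since $(u,v)S$ is $\mm_S$-primary, after interchanging $x$ and $y$ if necessary we have $u=\gamma x^a$ and $v=\tau y^d$ with units $\gamma,\tau$.

The next free rings $R^+$ and $S^+$ are given by (\ref{eqEuc}), using the ratios $\nu(v)/\nu(u)$ and $\omega(y)/\omega(x)$. Let $w_K$ and $w_L$ be the corresponding elements $w$. As $w_K$ has value zero, it is a unit of $S$ times $w_L^j$ for some $j\ne0$. Also $u^+$ is a unit of $S^+$ times a positive power of $x^+$. So $R^+\subset S^+$. The residue of $w_K$ modulo $x^+$ is transcendental over $\kappa(S)$, so $x^+$ does not divide $v^+=\phi(w_K)$. Hence $(u^+,v^+)S^+$ is primary to the maximal ideal, and $S^+$ lies over $R^+$.
\end{proof}

\begin{Remark}\label{RemMon}
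The last paragraph applies whenever $u$ and $v$ are units times monomials in $x,y$ whose matrix of exponents has nonzero determinant. Thus a local monomialization along $\omega$ can always be blown up to a simultaneous resolution.
\end{Remark}

\section{Simultaneous resolution in wildly ramified extensions and in Galois extensions}\label{SecPos}

We now prove Theorem \ref{ThmA}.

\begin{proof}
By Proposition \ref{PropAlign}, it suffices to show that there are infinitely many common steps. Suppose that from some position on there are only $K$-steps and $L$-steps, and discard the earlier positions.

The integer $d$ is always a power of $p$, by Proposition \ref{PropForm}. It is multiplied by $m(R)f(R)$ in a $K$-step and divided by $m(S)f(S)$ in an $L$-step. Thus
\begin{equation}\label{eqPow}
\mbox{$m(T)$ and $f(T)$ are powers of $p$ for all remaining free rings $T$.}
\end{equation}
Since $m(T)>1$ infinitely often, we have $p>1$ and $\nu K\cong\ZZ[\frac1p]$. This is a contradiction if 3) holds.

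Suppose that 4) holds. If $d=1$ at some position, then by Corollary \ref{CorOne} the next step is an $L$-step, and $d$ is still $1$ after it. Then there is never another $K$-step, which is impossible. So $d=p$ at all positions. But then $m(T)=1$ for all remaining $T$, a contradiction.

Suppose that 1) holds. Then $a$ and $d$ are powers of $p$ at all positions. Write
$$
\sigma'(S)=n\sigma(S),\qquad\lambda'(S)=n\lambda(S)
$$
for the free rings of $L$. Change the origin and the unit of length on the real line so that $\sigma'(S)=0$ and $\lambda'(S)=1$ for one of the remaining rings $S$. At the position $(S,0)$ we then have $\lambda(R)=a/d$ and $\sigma(R)=-b/d$, by (\ref{eqRatio}) and (\ref{eqAlign}). By (\ref{eqSig}), (\ref{eqLam}) and (\ref{eqPow}), all later values of $\lambda$ and $\lambda'$ are integral powers of $p$, and these values tend to zero.

By (\ref{eqSig}) and (\ref{eqLam}), the arithmetic progressions attached to the free rings increase:
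$$
\sigma(R)+\lambda(R)\ZZ\subset\sigma(R^+)+\lambda(R^+)\ZZ,
$$
and similarly in $L$. The progressions of $L$ contain $0$. Those of $K$ contain $-b/d\in\ZZ[\frac1p]$, so they also contain $0$ as soon as $\lambda(R)$ is small enough. Discarding more positions, we may therefore assume that at every position
$$
\lambda(R)=p^{-h},\quad\sigma(R)\in p^{-h}\ZZ,\qquad\lambda'(S)=p^{-h'},\quad\sigma'(S)\in p^{-h'}\ZZ
$$
for some integers $h$ and $h'$. By (\ref{eqRatio}) and (\ref{eqDeg}),
\begin{equation}\label{eqBound}
p^{|h-h'|}\le ad\le n.
\end{equation}

Consider a $K$-step. By (\ref{eqAlign}),
$$
\sigma(R^+)=\sigma'(S)+s^*p^{-h'}\quad\mbox{with }0<s^*<1.
$$
So $\sigma(R^+)\notin p^{-h'}\ZZ$. Let $-H$ be the $p$-adic order of $\sigma(R^+)$. Then $H>h'$. On the other hand, $\sigma(R^+)=\sigma(R)+r(R)p^{-h}$, so the denominator of $r(R)$ is
$$
m(R)=p^{\max\{0,H-h\}}.
$$
The step does not change $h'$. By (\ref{eqLam}), it replaces $h$ with an integer
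$$
h^+\ge h+2\max\{0,H-h\}.
$$
If $m(R)=1$, then $h^+\ge h\ge H>h'$, so $|h^+-h'|\ge|h-h'|$. If $m(R)>1$, then $H$ is larger than both $h$ and $h'$, and
$$
h^+-h'\ge(H-h)+(H-h')\ge|h-h'|+2.
$$

In an $L$-step we have $\sigma'(S^+)=\sigma(R)+\rho p^{-h}$ with $0<\rho<1$. So the same argument applies with the two fields interchanged.

We have shown that $|h-h'|$ never decreases, and that it increases at every step with $m>1$. There are infinitely many such steps, and this contradicts (\ref{eqBound}). The theorem is now proven under each of the conditions 1), 3) and 4).

Finally, suppose that 2) holds. By 3) we may assume that $p>1$. Let $G^i$ and $G^v$ be the inertia group and the ramification group of $\omega$. Then $G^v$ is a normal $p$-subgroup of $G^i$, and its index is the prime to $p$ part $e_0$ of $e(\omega/\nu)$ \cite[Chapter VI, Section 12]{ZS2}. By the Schur-Zassenhaus theorem, $G^i$ has a subgroup of order $e_0$. Let $L_0$ be its fixed field.

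The Galois group of $L/L_0$ is its own inertia group and has order prime to $p$. So $L/L_0$ has reduced ramification index $e_0$ and no defect. Hence the reduced ramification index of $L_0/K$ is a power of $p$. By what we have proven, there are arbitrarily deep free rings of $K$ with a free ring of $L_0$ lying over them. By Corollary \ref{CorOne}, applied to $L_0\rightarrow L$ with the same $t$, each deep free ring of $L_0$ has a free ring of $L$ lying over it. The theorem now follows from Proposition \ref{PropAlign}.
\end{proof}

\section{Examples in which simultaneous resolution does not hold}\label{SecEx}

In this section $k$ is an algebraically closed field of characteristic $p>0$. All residue fields will be equal to $k$.

\begin{Lemma}\label{LemHen}
Let $F=k(\xi_0,\xi_1)$ be a rational function field in two variables, and let $Q\ge2$. For $i\ge1$ define
$$
\xi_{i+1}=\epsilon_i\xi_{i-1}+P_i(\xi_i),
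$$
where $\epsilon_i\in k^\times$ and $P_i$ is a polynomial over $k$ of degree $Q$. Up to equivalence, there is a unique $k$-valuation $\mu$ of $F$ such that
\begin{equation}\label{eqIneq}
\mu(\xi_0)<\mu(\xi_1)<\mu(\xi_2)<\cdots<0.
\end{equation}
It satisfies $\mu(\xi_i)=Q^{-i}\mu(\xi_0)$. Its value group is $\mu(\xi_0)\ZZ[\frac1Q]$ and its residue field is $k$.

Suppose that $\mu(t)$ is positive and $t$ is a unit of $\mathcal O_\mu$ times a power of $\xi_0$. Then the deep free rings are the rings
$$
T_{i,j}=k[x,y]_{(x,y)},\qquad x=\frac1{\xi_i},\quad y=\frac{\xi_{i+1}}{\xi_i^j},
$$
with $i\gg0$ and $1\le j\le Q$. We have
\begin{equation}\label{eqHen}
c(T_{i,j})=j\,\mu(\xi_i)^2.
\end{equation}
\end{Lemma}

\begin{proof}
Since $F=k(\xi_i,\xi_{i+1})$, each $T_{i,j}$ is a regular local ring of $F$. For $j\ge2$, $T_{i,j-1}$ is the quadratic transform of $T_{i,j}$ with parameters $x,y/x$.

Apply the substitution (\ref{eqEuc}) to $T_{i,1}$, with $(m,q)=(Q,Q-1)$ and $(\alpha,\beta)=(1,-1)$. We get $x^+=1/\xi_{i+1}$ and $w=\xi_{i+1}^Q/\xi_i$. If $z$ is the leading coefficient of $P_{i+1}$, then
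$$
\frac{\xi_{i+2}}{\xi_{i+1}^Q}\equiv\frac{\epsilon_{i+1}}{w}+z\pmod{x^+k[x^+]}.
$$
So $T_{i+1,Q}$ is the local ring of $k[x^+,w]$ at the point $x^+=0$, $w=-\epsilon_{i+1}/z$.

Thus all $T_{i,j}$ belong to one infinite sequence of quadratic transforms. Its union is the ring of a valuation $\mu$ with residue field $k$ \cite[Lemma 12]{Ab1}. A $k$-valuation satisfies (\ref{eqIneq}) if and only if it dominates every $T_{i,j}$, which proves existence and uniqueness.

Since $w$ is a unit, $\mu(\xi_i)=Q\mu(\xi_{i+1})$. So the value group is not finitely generated, and it has rational rank 1 by \cite[Theorem 1]{Ab1}. A unit of $\mathcal O_\mu$ is a unit in all deep members, so $T_{i,j}$ is free for $i\gg0$. We have
$$
r(T_{i,j})=1,\ T_{i,j}^+=T_{i,j-1}\ \mbox{ for }j\ge2,\qquad r(T_{i,1})=1-\frac1Q,\ T_{i,1}^+=T_{i+1,Q}.
$$
This gives the free rings and the value group. Finally, $\lambda(T_{i,j})=\mu(\xi_i)^2$. The right side of (\ref{eqHen}) tends to zero and satisfies the recursion $c(T)=r(T)\lambda(T)+c(T^+)$, because $1=(1-\frac1Q)+Q\cdot Q^{-2}$.
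\end{proof}

Let $X$ denote the Frobenius map $g\mapsto g^p$, so that the commutative ring $\FF_p[X]$ acts on any field of characteristic $p$. We now give the proof of Theorem \ref{ThmB}.

\begin{proof}
Let $L=k(\eta_0,\eta_1)$. Set $b_i=X^2+(-1)^i$, and define
$$
\eta_{i+1}=\eta_{i-1}-b_i\eta_i\quad\mbox{for }i\ge1.
$$
Let $\omega$ be the valuation of Lemma \ref{LemHen}, with $Q=p^2$, normalized so that $\omega(\eta_i)=-p^{-2i}$. By (\ref{eqHen}), every deep free ring $S$ of $L$ satisfies
\begin{equation}\label{eqCL}
c(S)=j'p^{-4i'}\quad\mbox{for some }i'\in\NN\mbox{ and }1\le j'\le p^2.
\end{equation}
(The element $t$ is specified below.)

We have $b_{i+1}=b_{i-1}$ and $b_{i+1}b_i=X^4-1$. Thus for $i\ge2$,
$$
\eta_{i+2}=\eta_i-b_{i+1}\eta_{i-1}+b_{i+1}b_i\eta_i=\eta_i-(\eta_{i-2}-\eta_i)+(X^4-1)\eta_i=(X^4+1)\eta_i-\eta_{i-2}.
$$
So the elements $\xi_i=\eta_{2i}+\eta_{2i+1}^p$ satisfy
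\begin{equation}\label{eqXi}
\xi_{i+1}=\xi_i^{p^4}+\xi_i-\xi_{i-1},\qquad\omega(\xi_i)=-p^{-4i}.
\end{equation}

Let $K'=k(\xi_0,\xi_1)$. From $\eta_2=\eta_0-b_1\eta_1$, $\eta_3=X^4\eta_1-b_0\eta_0$ and $\eta_0=\xi_0-X\eta_1$, we calculate that
$$
\xi_1=(1-X-X^3)\xi_0+\Delta\eta_1,\qquad\Delta=X^5+X^4-X+1.
$$
Thus $L=k(\xi_0,\eta_1)$ and $K'=k(\xi_0,\Delta\eta_1)$. The additive polynomial defined by $\Delta$ is separable of degree $p^5$. So $L/K'$ is Galois, and its group $G\cong(\ZZ/p)^5$ consists of translations of $\eta_0,\eta_1$ by constants.

An element of $G$ changes each $\eta_i$ by a constant, so it preserves (\ref{eqIneq}). Thus $\omega$ is the only extension to $L$ of its restriction $\omega'$ to $K'$. By (\ref{eqXi}), $\omega'$ is the valuation of Lemma \ref{LemHen} for the sequence $\xi_i$, with $Q=p^4$. Both valuations have value group $\ZZ[\frac1p]$ and residue field $k$. Hence
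$$
[L^h:(K')^h]=\delta(\omega/\omega')=p^5.
$$

Let $\ell=p^4-1$, and let $\zeta\in k$ be a primitive $\ell$-th root of unity. The $k$-automorphism of $K'$ which multiplies $\xi_0$ and $\xi_1$ by $\zeta$ multiplies every $\xi_i$ by $\zeta$, by (\ref{eqXi}). So it preserves $\omega'$. Its fixed field is
$$
K=k(\xi_0^\ell,\ \xi_1/\xi_0).
$$
The restriction $\nu$ of $\omega$ to $K$ has a unique extension to $K'$, the residue fields are $k$, and $\ell$ is prime to $p$. So $e(\omega'/\nu)=\ell$ and $\delta(\omega'/\nu)=1$. Let $t=\xi_0^{-\ell}$, and let $A$ be the local ring of $k[t,\xi_1/\xi_0]$ at the origin. Since $\xi_0/\eta_0$ has value zero, Lemma \ref{LemHen} applies with this $t$ to both $K'$ and $L$.

Suppose that simultaneous resolution holds for $K\rightarrow L$. By Lemma \ref{LemFree}, there are arbitrarily deep free rings $R$ of $K$ and $S$ of $L$ such that $S$ lies over $R$. By Corollary \ref{CorOne}, the ring of $K'$ lying over $R$ is a free ring $T_{i,j}$, and the second parameter $v$ of $R$ generates the maximal ideal of $T_{i,j}/xT_{i,j}$.

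The automorphism fixes $v$. It multiplies the generator $y=\xi_{i+1}/\xi_i^j$ of the same ideal by $\zeta^{1-j}$. So $j\equiv1\pmod\ell$. As $1\le j\le p^4$, we have $j=1$ or $j=p^4$. Therefore $c(T_{i,j})=jp^{-8i}$ is an integral power of $p^4$.

Now $S$ lies over $T_{i,j}$. By (\ref{eqC}) for the extension $K'\rightarrow L$ and by (\ref{eqCL}),
$$
c(T_{i,j})=p^5c(S)=j'p^{5-4i'}\quad\mbox{with }1\le j'\le p^2.
$$
So $j'p^5$ is a power of $p^4$ with $p^5\le j'p^5\le p^7$. This is impossible, and simultaneous resolution does not hold along $\omega$.

It remains to verify that the defects are independent. Let $G_1\subset G_2$ be subgroups of $G$ with $[G_2:G_1]=p$, and let $g\in G_2\setminus G_1$. The extension of their fixed fields is a defect Artin-Schreier extension. In rank 1, such an extension is independent if and only if its distance is $0^-$ \cite[Lemma 4.1 and Proposition 4.2]{Ku}. So it suffices to find Artin-Schreier generators whose values are arbitrarily close to $0$.

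Given $i$, choose $z\in\eta_i+k\eta_{i+1}$ such that the homomorphism $G\rightarrow k$, $g'\mapsto g'(z)-z$, is injective. The norm $N=\prod_{g'\in G_1}g'(z)$ is an additive polynomial in $z$, and $g(N)-N$ is a nonzero constant. So $\Theta=N/(g(N)-N)$ is fixed by $G_1$ and satisfies $g(\Theta)=\Theta+1$. It is an Artin-Schreier generator of value $-|G_1|p^{-2i}$, and this value tends to $0$.
\end{proof}

\begin{Remark}
The proof only uses that $k$ contains an algebraic closure of $\FF_p$. Taking $k$ to be a rational function field over an algebraically closed field $k_0$, we obtain function fields over $k_0$ of every dimension $\ge2$, and valuations of rational rank 1, for which simultaneous resolution does not hold.
\end{Remark}

We conclude with the proof of Theorem \ref{ThmC}.

\begin{proof}
Let $M=k(\eta_0,\eta_1)$ and $\eta_{i+1}=\eta_{i-1}-\eta_i^{p^3}$. Let $\mu$ be the valuation of Lemma \ref{LemHen}, with $Q=p^3$ and $\mu(\eta_i)=-p^{-3i}$. Set
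$$
\xi_i=\eta_i+\eta_{i+1}^p,\quad\theta_i=\xi_i+\xi_{i+1}^p,\qquad L=k(\xi_0,\xi_1),\quad K=k(\theta_0,\theta_1).
$$
The sequences $\xi_i$ and $\theta_i$ satisfy the same recursion as $\eta_i$, and $\mu(\theta_i)=\mu(\xi_i)=-p^{-3i}$. So Lemma \ref{LemHen} applies to all three fields, with $t=1/\theta_0$.

We have $\xi_1=X\xi_0+(1-X^2-X^4)\eta_1$, and the same relation holds between the $\theta_i$ and the $\xi_i$. As in the previous proof, $L/K$ and $M/L$ are Galois extensions of degree and defect $p^4$, and they are towers of independent defect Artin-Schreier extensions. By 1) of Theorem \ref{ThmA}, any two of the three fields have simultaneous resolution.

Suppose that there are deep members $R$, $S$ and $T$ of the sequences of $K$, $L$ and $M$ which lie over one another. By Lemma \ref{LemFree}, we may assume that all three are free. By (\ref{eqC}), $c(S)=p^4c(T)$ and $c(R)=p^8c(T)$. Let $z=\log_pc(T)$. By (\ref{eqHen}), each of $z$, $z+4$ and $z+8$ lies in $[0,3]+6\ZZ$. The first two conditions give $z\in[2,3]+6\ZZ$. Then $z+8\in[4,5]+6\ZZ$, a contradiction.
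\end{proof}

\end{document}
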